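# A short proof of the higher rank Clifford theorem on the smooth quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raha proved a sharp upper bound for the number of sections of a torsion-free sheaf on $\mathbb P^1\times\mathbb P^1$ and showed that the semistable sheaves attaining it are twisted Steiner-like bundles. We give a short elementary proof of both statements. The bound is a telescoping sum. In the equality case we build the resolution from three evaluation maps and check each of them on smooth conics. Semistability follows from equality and need not be assumed.

## 1. The theorem and previous work

Let $X=\mathbb P^1\times\mathbb P^1$ over an algebraically closed field. All sheaves are coherent, and $F(i)$ means $F(i,i)$. If $c_1(F)=(a,b)$, put $\deg F=a+b$. A nonzero torsion-free sheaf has slope $\mu(F)=\deg F/(2\operatorname{rk}F)$. We write $\mu_{\max}(F)$ for the largest slope of a nonzero subsheaf, and call $F$ *semistable* if $\mu_{\max}(F)=\mu(F)$.

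For a rational number $\mu\ge-1$ and $k=\lfloor\mu\rfloor$, set

$$
\beta_{r,\mu}=r(k+1)(2\mu-k+1)=\sum_{i=0}^{k}r\bigl(1+2(\mu-i)\bigr).
$$

This is the function $\beta_{r,\mu}$ of [R], where $k+1$ is called $\alpha$.

**Theorem.** *Let $E$ be a torsion-free sheaf on $X$ of rank $r\ge1$ with $c_1(E)=(a,b)$. Let $\mu\ge-1$ be a rational number with $\mu_{\max}(E)\le\mu$, and put $k=\lfloor\mu\rfloor$.*

**(A)** *We have $h^0(E)\le\beta_{r,\mu}$.*

**(B)** *Suppose that $\mu\ge0$ and $h^0(E)=\beta_{r,\mu}$. Then $E$ is a globally generated semistable vector bundle of slope $\mu$, and $H^1(E)=H^2(E)=0$. The integers $m=a-rk$ and $n=b-rk$ satisfy $m,n\ge0$ and $m+n<2r$. With $e=\beta_{r,\mu-1}$, there are exact sequences*

$$
0\to\mathcal O(k-1,k)^{m}\oplus\mathcal O(k,k-1)^{n}\to\mathcal O(k,k)^{r+m+n}\to E\to0, \tag{1}
$$

$$
0\to\mathcal O(-1,-1)^{e}\to\mathcal O(-1,0)^{a+e}\oplus\mathcal O(0,-1)^{b+e}\to\mathcal O^{\beta_{r,\mu}}\to E\to0. \tag{2}
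$$

### Previous work

Part (A) is due to Raha [R, Theorem 3.3]. So is part (B) when $E$ is assumed semistable of slope $\mu$ [R, Theorem 4.2]. They are announced as Theorems 1.2 and 1.4 of that paper. To my knowledge, Raha's proof is the only one in the literature. It follows the proof of the analogous theorem on $\mathbb P^2$ by Coskun, Huizenga and Raha [CHR].

In [R], the bound is proved by a double induction on $r$ and $k$, with separate cases according to generic global generation. The equality case then takes four stages.

1. Generation in codimension one follows from further numerical estimates and an induction (Corollary 3.4, Lemma 4.3, Proposition 4.5).
2. For bundles, $H^1(E)=0$ follows from an argument of Le Potier on the space $\mathbb P^3$ of all conics, including the reducible ones (Proposition 4.6).
3. A Beilinson spectral sequence and another induction give global generation and the resolutions (Propositions 4.9 and 4.10).
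4. Two inductive arguments on the length of $E^{**}/E$ give local freeness (Propositions 4.11 and 4.12).

### What is new

The main contribution is the proof, which rests on two changes.

* We estimate the difference $h^0(F)-h^0(F(-1))$ instead of $h^0(F)$. One chain of inequalities then gives the bound. When equality holds, the same chain gives semistability and generation in codimension one.
* We construct the resolutions directly, using only smooth conics. This needs no spectral sequence and no prior knowledge of $H^1(E)$. The vanishing and the local freeness become immediate consequences.

Dropping the semistability hypothesis in (B) also extends [R, Theorem 7.1] from slopes in $[0,1)$ to all slopes (Corollary 3).

Restricting to a hyperplane section and passing to the subsheaf generated by sections are ideas already used in [CHR] and [R]. Resolving a sheaf by successive evaluation maps is standard in the theory of Castelnuovo–Mumford regularity. When $e=0$, Step 2 of Proposition 2 amounts to a direct proof of the known splitting of Ulrich bundles on $X$ (see [K], [AHMP]). No result of these papers is used below.

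## 2. Standard facts

We use the cohomology of line bundles on $X$ and the following elementary facts.

**Sheaves on $X$.** A torsion-free sheaf $F$ embeds in the vector bundle $F^{**}$, and the two agree outside a finite set. A torsion sheaf has degree at least $0$, with equality only if its support is finite.

**Bundles on $\mathbb P^1$.** Every vector bundle $W$ on $\mathbb P^1$ is a direct sum of line bundles. Call $W$ *nonnegative* if all the summands have degree at least $0$. This holds as soon as the global sections span one fibre. For nonnegative $W$ we have $h^0(W)=\operatorname{rk}W+\deg W$, and evaluation gives an exact sequence

$$
0\to\mathcal O_{\mathbb P^1}(-1)^{\deg W}\to H^0(W)\otimes\mathcal O_{\mathbb P^1}\to W\to0. \tag{3}
$$

Indeed, the kernel has rank $\deg W$ and has no cohomology.

**Conics.** By a *conic* we mean the graph $C\subset X$ of an automorphism of $\mathbb P^1$. It is a smooth rational curve of class $(1,1)$. Every point of $X$ lies on a conic, and a general conic misses any given finite set.

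Given $C$, choose coordinates $(x_0:x_1)$ and $(y_0:y_1)$ on the two factors so that $C$ is the diagonal. Then $\mathcal O(1,0)$ and $\mathcal O(0,1)$ both restrict to the line bundle $L$ of degree one on $C$, and $\mathcal O(1,1)|_C=L^{\otimes 2}$. There is an exact sequence

$$
0\to\mathcal O^{2}\xrightarrow{\left(\begin{smallmatrix}x_0&x_1\\-y_0&-y_1\end{smallmatrix}\right)}\mathcal O(1,0)\oplus\mathcal O(0,1)\longrightarrow L\to0, \tag{4}
$$

whose second map is the sum of the two restrictions. To check exactness, note that the matrix vanishes nowhere and its determinant is an equation of $C$. So the first map is injective, and its cokernel is a line bundle on $C$. This line bundle surjects onto $L$, so it is $L$.

## 3. The bound

**Lemma 1.** *Let $F$ be torsion-free of rank $r\ge1$, and suppose that $\mu_{\max}(F)\le\nu$, where $\nu\ge0$. Then*

$$
h^0(F)-h^0(F(-1))\le r(1+2\nu).
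$$

*If equality holds, then $\deg F=2r\nu$ and $F$ is generated by its global sections outside a finite set.*

*Proof.* If $h^0(F)=0$, the inequality is strict. Otherwise let $S\subset F$ be the subsheaf generated by the global sections. Then $H^0(S)=H^0(F)$ and $H^0(S(-1))\subset H^0(F(-1))$. Choose a conic $C$ along which $S$ is locally free. The bundle $S|_C$ is globally generated, so the sequence $0\to S(-1)\to S\to S|_C\to0$ gives

$$
\begin{aligned}
h^0(F)-h^0(F(-1))&\le h^0(S)-h^0(S(-1))\le h^0(S|_C)\\
&=\operatorname{rk}S+\deg S\le(\operatorname{rk}S)(1+2\nu)\le r(1+2\nu).
\end{aligned}
$$

Equality forces $\operatorname{rk}S=r$ and $\deg S=2r\nu\ge\deg F$. Then $F/S$ is a torsion sheaf of degree at most $0$. Hence it has degree $0$ and finite support. ∎

**Proof of (A).** Every nonzero subsheaf of $E(-k-1)$ has negative slope, so $H^0(E(-k-1))=0$. Applying Lemma 1 to $E(-i)$ with $\nu=\mu-i$ gives

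$$
h^0(E)=\sum_{i=0}^{k}\Bigl(h^0(E(-i))-h^0(E(-i-1))\Bigr)\le\sum_{i=0}^{k}r\bigl(1+2(\mu-i)\bigr)=\beta_{r,\mu}. \tag{5}
$$

For $k=-1$ the sums are empty. ∎

## 4. The equality case

Both (1) and (2) come from the next statement, which involves no stability condition.

**Proposition 2.** *Let $F$ be a vector bundle of rank $r$ with $c_1(F)=(a,b)$, generated by its global sections outside a finite set. Put $e=h^0(F(-1))$, and suppose that $h^0(F)-e=r+\deg F$. Then $a+e\ge0$ and $b+e\ge0$, and there is an exact sequence*

$$
0\to\mathcal O(-1,-1)^{e}\to\mathcal O(-1,0)^{a+e}\oplus\mathcal O(0,-1)^{b+e}\to H^0(F)\otimes\mathcal O\to F\to0.
$$

*Proof.* Conics cover $X$. So a map of vector bundles on $X$ is surjective, or bijective, if its restriction to every conic is. Let $C$ denote an arbitrary conic.

*Step 1.* The global sections of $F$ span all but finitely many fibres. Hence $F|_C$ is nonnegative, and $h^0(F|_C)=r+\deg F$. The restriction map $H^0(F)\to H^0(F|_C)$ has kernel of dimension $e$, so by hypothesis it is surjective. Thus the evaluation map of $F$ is surjective on every conic. We obtain an exact sequence of vector bundles

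$$
0\to M\to H^0(F)\otimes\mathcal O\to F\to0.
$$

Take cohomology on $X$ and on $C$. Since $H^1(\mathcal O)=H^1(\mathcal O_C)=0$, we get

$$
H^0(M)=H^1(M)=0,\qquad H^1(M|_C)=0. \tag{6}
$$

The last vanishing says that $W=M|_C\otimes L$ is nonnegative. Its degree is

$$
\deg W=\operatorname{rk}M+\deg M=h^0(F)-r-\deg F=e.
$$

*Step 2.* Consider the sum of evaluation maps

$$
\varphi\colon\ P=\bigl(H^0(M(1,0))\otimes\mathcal O(-1,0)\bigr)\oplus\bigl(H^0(M(0,1))\otimes\mathcal O(0,-1)\bigr)\longrightarrow M.
$$

It does not depend on $C$. Tensor (4) with $M$ and take cohomology. By (6), the sum of the restriction maps is an isomorphism

$$
H^0(M(1,0))\oplus H^0(M(0,1))\xrightarrow{\ \sim\ }H^0(W).
$$

This identifies $\varphi|_C\otimes L$ with the evaluation map $H^0(W)\otimes\mathcal O_C\to W$. By (3), that map is surjective with kernel $(L^{-1})^{\oplus e}$. Hence $\varphi$ is surjective. Its kernel $N$ is therefore a vector bundle, and for every conic

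$$
N(1)|_C=N|_C\otimes L^{\otimes2}\cong\mathcal O_C^{\,e}.
$$

*Step 3.* The bundle $P$ has no cohomology, and $H^0(M)=0$. So the sequence $0\to N\to P\to M\to0$ gives $H^0(N)=H^1(N)=0$. Consequently the restriction map $H^0(N(1))\to H^0(N(1)|_C)$ is bijective. Since $N(1)|_C$ is trivial, the evaluation map

$$
H^0(N(1))\otimes\mathcal O\to N(1)
$$

is bijective on every conic. Thus $N\cong\mathcal O(-1,-1)^e$.

We now have an exact sequence $0\to N\to P\to H^0(F)\otimes\mathcal O\to F\to0$. Write $P=\mathcal O(-1,0)^p\oplus\mathcal O(0,-1)^q$. Comparing first Chern classes gives $(p,q)=(a+e,b+e)$. ∎

**Proof of (B).** Let $G=E^{**}$. A nonzero subsheaf $G'\subset G$ has the same slope as $G'\cap E$, so $\mu_{\max}(G)\le\mu$. By (A),

$$
\beta_{r,\mu}=h^0(E)\le h^0(G)\le\beta_{r,\mu}.
$$

Hence $H^0(E)=H^0(G)$, and (5) for $G$ is an equality term by term. By Lemma 1, $G$ has slope $\mu$, and $G(-i)$ satisfies the hypotheses of Proposition 2 for $0\le i\le k$.

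In particular, $G$ is globally generated. All its sections lie in $E$, so $E=G$. Thus $E$ is a globally generated vector bundle. It is semistable because $\mu_{\max}(E)\le\mu=\mu(E)$.

Apply Proposition 2 to $E$. Here $e=\beta_{r,\mu}-r(1+2\mu)=\beta_{r,\mu-1}$, so we obtain (2).

Next apply it to $E(-k)$. Here $e=0$ and $c_1(E(-k))=(m,n)$. We obtain $m,n\ge0$ and, after twisting by $\mathcal O(k,k)$, the sequence (1). Also $m+n=2r(\mu-k)<2r$.

Finally, the line bundles in (1) have no higher cohomology, because $k\ge0$. Hence $H^1(E)=H^2(E)=0$. ∎

This completes the proof of the Theorem. Conversely, a sheaf of slope $\mu\ge0$ with a resolution (1) attains the bound, since

$$
h^0(E)=(r+m+n)(k+1)^2-(m+n)k(k+1)=\beta_{r,\mu}.
$$

## 5. The refined bounds

Raha derives two refinements from the general bound. We repeat those short deductions, since the present form of (B) strengthens their equality cases.

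**Corollary 3.** *Let $E$ be torsion-free with $h^0(E)>0$. Let $S\subset E$ be the subsheaf generated by its global sections, and put $s=\operatorname{rk}S$. Let $\mu'$ be the largest number not exceeding $\mu_{\max}(E)$ of the form $d/(2t)$, with $d,t\in\mathbb Z$ and $1\le t\le s$. Then*

$$
h^0(E)\le\beta_{s,\mu'}.
$$

*If equality holds, then $S$ is a semistable vector bundle of slope $\mu'$ with a resolution of the form (1), and $H^0(E/S)=0$.*

*Proof.* We have $0\le\mu_{\max}(S)\le\mu'$ and $H^0(S)=H^0(E)$. Apply the Theorem to $S$ and $\mu'$. In the equality case $H^1(S)=0$, which gives $H^0(E/S)=0$. ∎

The inequality is [R, Theorem 3.10]. The equality case is proved in [R, Theorem 7.1] for semistable $E$ of slope in $[0,1)$.

**Corollary 4.** *Let $E$ be torsion-free and generically globally generated, of rank $r\ge1$, with $c_1(E)=(a,b)$ and $\mu=\mu_{\max}(E)$. For every integer $t$ with $0\le t\le2\mu+2$,*

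$$
h^0(E)\le\beta_{r,\mu-t/2}+t(r+a).
$$

*If equality holds and $t\le2\mu$, then $E(0,-t)$ has a resolution of the form (1), and $E$ is a globally generated semistable vector bundle without higher cohomology.*

*Proof.* Let $\ell$ be a general line of class $(0,1)$. For every $i$, the bundle $E(0,-i)|_\ell\cong E|_\ell$ is nonnegative of degree $a$. Using the restriction sequence $t$ times gives

$$
h^0(E)\le h^0(E(0,-t))+t(r+a).
$$

Now apply the Theorem to $E(0,-t)$ and $\mu-t/2$. In the equality case, twist its resolution (1) by $\mathcal O(0,t)$. ∎

The values $t=j$ and $t=j+1$, with $j$ as in [R, Theorem 3.6], give that theorem. The results of [R, §6] on semistability of extensions are independent of the Clifford theorem and are not treated here.
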